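\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\WF}{\mathrm{WF}_A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Inertial modes of a spherical shell]{Rigidity of inertial modes in a rotating spherical shell}
\author{Claude}
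\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rieutord, Georgeot and Valdettaro conjectured that the only oscillating eigenmodes of an ideal fluid rotating between two concentric spheres are the explicit toroidal ones. For every ratio of the radii, we prove this for real analytic modes at all frequencies, and for square integrable modes on an open dense set of frequencies. The second result is reduced to the first by a Mourre estimate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the point spectrum of the Poincar\'e operator
\[
P=\Pi\,\Gamma\quad\text{on }\HH,\qquad \Gamma u=i\,e_3\times u,
\]
in the shell $\Omega=\{x\in\R^3\mid \eta<|x|<1\}$, where $0<\eta<1$. Here $\HH$ is the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega;\C^3)$, that is, the space of divergence free fields tangent to $\pa\Omega$, and $\Pi$ is the orthogonal projection onto $\HH$. The operator $P$ is self-adjoint, $\|P\|\le1$, and $e^{itP}$ solves the Euler equation linearized at a rigid rotation. An eigenfunction of $P$ is called an \emph{inertial mode}, and the eigenvalue $\om$ is its \emph{frequency}. The kernel of $P$ consists of steady flows, and $\pm1$ are not eigenvalues \cite{CV}. We therefore always suppose $0<|\om|<1$.

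The only known modes are the \emph{toroidal} ones,
\begin{equation}\label{toroidal}
u=x\times\nabla(x_1\pm ix_2)^m,\qquad \om=\pm\frac1{m+1},\qquad m=1,2,\dots,
\end{equation}
which are tangent to every sphere centered at the origin. Rieutord, Georgeot and Valdettaro \cite[\S2.6]{RGV} conjectured that there are no others. Our first result settles this in the analytic class.

\begin{thm}\label{thm-analytic}
Let $0<\eta<1$ and $0<|\om|<1$. An inertial mode of frequency $\om$ which is real analytic in the open set $\Omega$ is a constant multiple of one of the modes \eqref{toroidal}.
\end{thm}

The equation satisfied by a mode is hyperbolic, so analyticity is not automatic. The second result removes this hypothesis for an open dense set of frequencies.

\begin{thm}\label{thm-L2}
For every $\eta\in(0,1)$ there is an open dense set $\OO\subset(-1,1)\setminus\{0\}$ such that every inertial mode with frequency in $\OO$ is a constant multiple of one of the modes \eqref{toroidal}. Apart from these simple eigenvalues, $P$ is purely absolutely continuous on $\OO$.
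\end{thm}

\begin{rem}
The set $\OO$ does not depend on the azimuthal number, and no discrete set of unknown eigenvalues has been removed from it. It contains every frequency at which all periodic meridional rays are hyperbolic and the rays issued from the critical latitudes of the inner sphere converge to attractors (Theorem~\ref{thm-escape}).
\end{rem}

\begin{rem}
In the ball the eigenvalues are dense in $[-1,1]$. By Theorem~\ref{thm-L2} they become nowhere dense as soon as there is an inner core, however small.
\end{rem}

\begin{rem}
We do not prove the whole conjecture. A mode which is not analytic, and whose frequency lies in the closed nowhere dense complement of $\OO$, is not excluded. Our method does not apply, for instance, at $\om=2^{-1/2}$, where the meridional rays are periodic and neutral \cite{RGV}.
\end{rem}

The starting point is an idea of Nakamura \cite[\S4]{N}. He determined the spectral type of a scattering matrix, regarded as an operator of order zero, by finding a symbol of order one with a positive Poisson bracket and quantizing it to a conjugate operator in the sense of Mourre. This gives absolute continuity up to a possible discrete set of eigenvalues. The Poincar\'e operator is also of order zero. We take the symbol of order one in the form $X(x)\cdot\xi$, with a vector field $X$ tangent to $\pa\Omega$, so that the conjugate operator respects both the boundary and the incompressibility. We then use the same commutator at all orders to show that the possible eigenfunctions are analytic. An analytic mode extends through the core and becomes a mode of two concentric balls. It is thus described by one function with two lacunary Legendre expansions, and we show that such a function is a polynomial.

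The modes of the ball go back to Bryan \cite{Bryan}. Their completeness was proved by Backus--Rieutord \cite{BR} and Ivers \cite{Ivers}; see also Colin de Verdi\`ere--Vidal \cite{CV}. For thin shells, Stewartson and Rickard \cite{SR} found that formal expansions of non-toroidal modes become singular. The closest work to ours is \cite{RGV}, where the ray dynamics of the shell is studied, attractors are found numerically throughout the frequency range, and heuristic arguments for the conjecture are given. We do not know of an earlier rigorous classification of the modes of the shell.

Mourre theory was applied to models of internal waves without boundary by Colin de Verdi\`ere and Saint-Raymond \cite{CS,CdV}, independently of \cite{N}. Dyatlov, Wang and Zworski \cite{DWZ} treated simply connected planar domains without concave characteristic points, and J\'ez\'equel and Wang \cite{JW} introduced complex deformations for that problem. The principle that a positive commutator forces analyticity of embedded eigenfunctions is known; see M{\o}ller--Westrich \cite{MW} and Galkowski--Zworski \cite{GZ}.

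In Section~\ref{sec-mourre} we prove the Mourre estimate and the analyticity of modes, assuming that $X$ exists. Theorem~\ref{thm-analytic} is proved in Section~\ref{sec-analytic}. In Section~\ref{sec-escape} we construct $X$ for a dense set of frequencies and complete the proof of Theorem~\ref{thm-L2}. Appendix~\ref{app-zeros} concerns the eigenvalue equation of the ball, and Appendix~\ref{app-legendre} contains the theorem on lacunary series.

Throughout, $\ka=(1-\om^2)^{1/2}$ and
\[
Q=(\Gamma-\om)^{-1}=G+\ka^{-2}\Gamma,\qquad G=\mathrm{diag}(\om\ka^{-2},\om\ka^{-2},-\om^{-1}).
\]
A mode has the form $u=Q\nabla p$ with $p\in H^1(\Omega)$. The pressure $p$ and the components of $u$ are annihilated by $\Box=\dv G\nabla$, which is a wave operator with time variable $x_3$. We write $R_\varphi$ for the rotation about $e_3$, and $\HH_m$ for the space of $u\in\HH$ with $u(R_\varphi x)=e^{im\varphi}R_\varphi u(x)$. These spaces reduce $P$, and complex conjugation changes $(m,\om)$ into $(-m,-\om)$.

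We use three facts on the analytic wave front set $\WF$ from H\"ormander \cite[\S\S8.5--8.6]{H}. For a solution of a homogeneous equation with analytic coefficients, it is contained in the characteristic set. It obeys the usual rule under restriction to a submanifold whose conormal bundle it avoids. Finally, where $\Box v=0$, the set $\WF(v)$ is invariant under $(x,\xi)\mapsto(x+tG\xi,\xi)$.

\section{Mourre estimate and analyticity of the modes}\label{sec-mourre}

\begin{ass}\label{ass-A}
There is a vector field $X\in C^\infty(\overline\Omega;\R^3)$, tangent to $\pa\Omega$ and invariant under the rotations $R_\varphi$, such that
\begin{equation}\label{escape}
\xi\cdot DX(x)G\xi>0
\end{equation}
for all $x\in\overline\Omega$ and $\xi\in\R^3\setminus\{0\}$ with $\xi\cdot G\xi=0$ and $\xi\cdot(e_3\times x)=0$.
\end{ass}

We call $X$ an \emph{escape field}: \eqref{escape} says that $X\cdot\xi$ increases along meridional rays. We define $\OO$ to be the set of frequencies for which Assumption~\ref{ass-A} holds. It is open, and $\OO=-\OO$, as one sees by changing the sign of $X$.

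\begin{thm}\label{thm-regularity}
If $\om\in\OO$, every mode in $\HH_m$ of frequency $\om$ is real analytic in $\Omega$. Moreover, $P$ has no singular continuous spectrum in $\OO$.
\end{thm}

We fix $\om\in\OO$ and $m$, and work in $\HH_m$. We may suppose $X$ is a polynomial. Indeed, we can write $X=x\times Y+(1-|x|^2)(|x|^2-\eta^2)\,c\,x$ with smooth $Y$ and $c$, approximate $Y$ and $c$ in $C^1$ by polynomials, and average over rotations.

Let $\Phi_t$ be the flow of $X$, and define $W_t$ by
\[
(W_tv)\circ\Phi_t=(\det D\Phi_t)^{-1}D\Phi_t\,v .
\]
Since $\ip{W_tv}{\nabla q}=\ip{v}{\nabla(q\circ\Phi_t)}$, this is a $C_0$-group on $\HH_m$. Let $L$ be its generator. For a smooth, rotation equivariant matrix function $N$ we write $\widehat N=\Pi N|_{\HH_m}$. A change of variables gives
\begin{equation}\label{Nt}
W_t^*\widehat NW_t=\widehat{N_t},\qquad N_t=(\det D\Phi_t)^{-1}D\Phi_t^T\,(N\circ\Phi_t)\,D\Phi_t,
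\end{equation}
and
\[
\dot N:=\pa_tN_t|_{t=0}=X\cdot\nabla N+NM+M^TN,\qquad M=DX-\tfrac12\dv X .
\]
For $N=\Gamma-\om$ the matrix $N_t$ is analytic in $t$, uniformly on $\overline\Omega$. Hence, for small $t$,
\[
W_t^*(P-\om)W_t=\sum_{j\ge0}t^jB_j,\qquad B_0=P-\om,\qquad \|B_j\|\le C^{j+1}.
\]

\begin{lem}\label{lem-positive}
There are $\delta,C>0$ and a compact operator $\KK$ such that
\[
\delta\|v\|^2\le\ip{B_1v}{v}+C\|B_0v\|^2+C\|\KK v\|^2,\qquad v\in\HH_m .
\]
\end{lem}

\begin{proof}
Write $(\Gamma-\om)v=\nabla p+B_0v$, with $p\in H^1(\Omega)$ of mean zero. Then $(e_3\times x)\cdot\nabla p=imp$. The map $\KK v=(p,p|_{\pa\Omega})$ is compact with values in $L^2(\Omega)\oplus L^2(\pa\Omega)$. We write $\approx$ for equality up to $O(\|v\|(\|B_0v\|+\|\KK v\|))$. Since $v=Q\nabla p+QB_0v$,
\[
\ip{B_1v}{v}=2\re\ip{Mv}{(\Gamma-\om)v}\approx\ip{(MQ+QM^T)\nabla p}{\nabla p}.
\]
Here $MQ+QM^T=H+i\ka^{-2}\,Y\times$, where
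\[
H=MG+GM^T,\qquad Y=(\operatorname{tr}M)e_3-M^Te_3 .
\]
The field $Y$ is rotation invariant. It has no azimuthal component, because $M^Te_3=\nabla X_3-\frac12(\dv X)e_3$.

For any smooth field $Y$ with these two properties we claim
\begin{equation}\label{null1}
\ip{Y\times\nabla p}{\nabla p}\approx0 .
\end{equation}
For smooth $p$, integration by parts shows that the left side equals
\[
\int_{\pa\Omega}\bar p\,(n\times Y)\cdot\nabla p-\int_\Omega\bar p\,\operatorname{curl}Y\cdot\nabla p .
\]
The field $n\times Y$ is azimuthal and vanishes at the poles, so it equals $\beta\,e_3\times x$ with $\beta$ bounded. The boundary term is then $im\int\beta|p|^2$, and \eqref{null1} follows by density.

Next let $c$ be real, smooth and rotation invariant. Since $v\perp\nabla(cp)$,
\[
\ip{cQ\nabla p}{\nabla p}\approx\ip{cv}{\nabla p}=-\ip{v}{p\nabla c}\approx0 .
\]
Using \eqref{null1} with $Y=ce_3$, we obtain $\ip{cG\nabla p}{\nabla p}\approx0$. We also have $\|(e_3\times x)\cdot\nabla p\|^2=m^2\|p\|^2\approx0$.

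By \eqref{escape}, the real form $H$ is positive on the non-zero null vectors of $G$ in the space $(e_3\times x)^\perp$. By Finsler's lemma, $H+cG$ is then positive definite on that space for some $c\in\R$. Thus, near each point of $\overline\Omega$,
\[
H+cG+C_0\,(e_3\times x)\otimes(e_3\times x)\ge\delta_0>0
\]
with suitable constants. A partition of unity and averaging over rotations give this inequality on all of $\overline\Omega$, with a smooth invariant function $c$. Consequently
\[
\ip{B_1v}{v}\ge\delta_0\|\nabla p\|^2-C\|v\|(\|B_0v\|+\|\KK v\|).
\]
Since $\|v\|\le C(\|\nabla p\|+\|B_0v\|)$, the lemma follows.
\end{proof}

Let $S=(M+M^T)/2$. By \eqref{Nt} with $N=1$, the group generator $L-\widehat S$ is skew-symmetric. Hence $A=-i(L-\widehat S)$ is self-adjoint, and as forms on $D(L)$,
\[
i[\widehat N,A]=\widehat{\dot N}-\widehat N\widehat S-\widehat S\widehat N .
\]
The algebra generated by the operators $\widehat N$ is therefore stable under commutation with $A$. So $P$ and $\widehat S$ are of class $C^\infty(A)$, and $D(A^k)=D(L^k)$ for all $k$. Moreover $i[P,A]=B_1-B_0\widehat S-\widehat SB_0$. By Lemma~\ref{lem-positive}, for a small interval $I\ni\om$,
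\begin{equation}\label{mourre}
E_I(P)\,i[P,A]\,E_I(P)\ge\tfrac\delta2E_I(P)-(\text{compact}).
\end{equation}
For a bounded self-adjoint operator of class $C^\infty(A)$, the estimate \eqref{mourre} has two known consequences. There is no singular continuous spectrum in $I$ \cite{Mourre,ABG}, and eigenvectors with eigenvalue in $I$ belong to $D(A^k)$ for every $k$ \cite{CGH,MW}. The first of these proves the last assertion of Theorem~\ref{thm-regularity}.

\begin{lem}\label{lem-vector}
If $u\in\HH_m$ and $Pu=\om u$, then $t\mapsto W_{-t}u\in\HH_m$ is real analytic near $t=0$.
\end{lem}

\begin{proof}
The vectors $u_k=(-L)^ku/k!$ are well defined. Taylor expansion of $W_t^*B_0W_t\,W_{-t}u=0$ gives
\begin{equation}\label{taylor}
\sum_{j=0}^kB_ju_{k-j}=0,\qquad k\ge0 .
\end{equation}
We have
\[
\ip{B_1u_k}{u_k}=2\re\ip{B_0u_k}{Lu_k}=-2(k+1)\re\ip{B_0u_{k+1}}{u_k}.
\]
Pairing \eqref{taylor} at order $k+1$ with $u_k$, we get
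\[
\Bigl(1-\frac1{2(k+1)}\Bigr)\ip{B_1u_k}{u_k}=-\re\sum_{j=1}^k\ip{B_{j+1}u_{k-j}}{u_k}.
\]
At order $k$, \eqref{taylor} gives $\|B_0u_k\|\le\sum_{j=1}^kC^{j+1}\|u_{k-j}\|$. Since $\KK$ is compact, for any $\varepsilon>0$ there are finitely many $g_i\in D(L^*)$ with $\|\KK v\|\le\varepsilon\|v\|+\sum_i|\ip{v}{g_i}|$. Hence $\|\KK u_k\|\le\varepsilon\|u_k\|+C_\varepsilon\|u_{k-1}\|$.

We insert these three bounds in Lemma~\ref{lem-positive} and fix a small $\varepsilon$. This yields $\|u_k\|\le\sum_{j=1}^kC_1^j\|u_{k-j}\|$ for $k\ge1$, with $C_1$ independent of $k$. By induction, $\|u_k\|\le(2C_1)^k\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-regularity}]
By Lemma~\ref{lem-vector}, $V(t,x)=u(\Phi_t(x))$ extends holomorphically to small complex $t$, with values in $L^2$. Each component satisfies $\pa_{\bar t}V=0$ and $(\pa_t-X\cdot\nabla)V=0$. Hence, on $\WF(V)$, the variables dual to $\re t$ and $\operatorname{Im}t$ vanish, and $X\cdot\xi=0$. Restricting to $t=0$, we find that $X\cdot\xi=0$ on the analytic wave front set of each component of $u$.

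Let $v$ be one of $u_1\pm iu_2$ and $u_3$. Then $\Box v=0$, and $v$ is an eigenfunction of $(e_3\times x)\cdot\nabla$. So any $(x,\xi)\in\WF(v)$ satisfies the two constraints in Assumption~\ref{ass-A}. By propagation, $X(x+tG\xi)\cdot\xi=0$ for small $t$, which contradicts \eqref{escape}. Thus $\WF(v)$ is empty.
\end{proof}

\section{Classification of the analytic modes}\label{sec-analytic}

Here $\om$ is any frequency with $0<|\om|<1$, and $u=Q\nabla p$ is a mode which is analytic in $\Omega$. Its azimuthal components are analytic too. So we may suppose that $u\in\HH_m$ with $m\ge0$, and that $p\circ R_\varphi=e^{im\varphi}p$. We write $\BB_R=\{|x|<R\}$.

The first lemma is a case of an extension theorem of Kaneko \cite{Kaneko}. We include the short proof.

\begin{lem}\label{lem-extension}
The pressure $p$ extends to a real analytic solution of $\Box p=0$ in $\BB_1$.
\end{lem}

\begin{proof}
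Let $\eta<r_0<r_1<1$, and let $\chi$ be smooth, with $\chi=0$ on $\BB_{r_0}$ and $\chi=1$ outside $\BB_{r_1}$. Then $\Box(\chi p)$ is smooth and supported in $\overline{\BB_{r_1}}$. Let $v$ be the solution of $\Box v=\Box(\chi p)$ in $\R^3$ which vanishes for $x_3<-r_1$. The function $\tilde p=\chi p-v$ solves $\Box\tilde p=0$ in $\BB_1$, and equals $p$ for $x_3<-r_1$.

Let $x\in\BB_1$, $\xi\ne0$ and $\xi\cdot G\xi=0$. The line $x+\R G\xi$ is not horizontal. Take a point $y\in\BB_1$ on it, close to its lower intersection with the unit sphere. The half line going down from $y$ avoids $\overline{\BB_{r_1}}$ and enters the region where $v=0$. Hence $(y,\xi)\notin\WF(v)$. Since $\chi p$ is analytic near $y$, we get $(y,\xi)\notin\WF(\tilde p)$, and by propagation $(x,\xi)\notin\WF(\tilde p)$. Thus $\tilde p$ is analytic, and it equals $p$ on the connected set $\Omega$.
\end{proof}

The extended field $u=Q\nabla p$ is divergence free and tangent to both spheres. It is therefore a mode of frequency $\om$ of $\BB_1$, and also of $\BB_\eta$. We next describe such modes in terms of one function of one variable. Let $k_\alpha=(\ka\cos\alpha,\ka\sin\alpha,\om)$ and
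\[
\EE f(x)=\frac1{2\pi}\int_0^{2\pi}e^{im\alpha}f(k_\alpha\cdot x)\,d\alpha .
\]
Since $k_\alpha\cdot Gk_\alpha=0$, we have $\Box\EE f=0$. With $\zeta=x_1+ix_2$ and $f$ smooth,
\begin{equation}\label{axis}
(\pa_\zeta^m\EE f)(0,0,x_3)=(\ka/2)^mf^{(m)}(\om x_3).
\end{equation}
Let $P_n$ be the Legendre polynomials. For $n\ge m$, let $y_n(s)$ be the positive multiple of $(1-s^2)^{m/2}P_n^{(m)}(s)$ with norm one in $L^2(-1,1)$. We set $n_0=\max(m,1)$ and
\begin{equation}\label{Z}
\lambda_n=(1-\om^2)y_n'(\om)-my_n(\om),\qquad Z=\{n\ge n_0\mid\lambda_n=0\}.
\end{equation}

\begin{lem}\label{lem-ball}
For $R=1$ and $R=\eta$ there is a series $f_R(s)=\sum_{n\in Z}c_n^RP_n(s/R)$, with polynomially bounded coefficients, such that $\nabla p=\nabla\EE f_R$ in $\mathcal D'(\BB_R)$.
\end{lem}

\begin{proof}
By scaling it suffices to treat $R=1$. In the ball, the polynomial fields of degree at most $n$ in $\HH$ form a subspace invariant under $P$, and the union of these subspaces is dense \cite{BR,Ivers,CV}. So $u$ is an $L^2$ limit of polynomial modes with the same $m$ and $\om$.

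The pressure of a polynomial mode has the form $\zeta^mq(|\zeta|^2,x_3)$, and the equation determines $q$ recursively from $q(0,x_3)$. By \eqref{axis} the pressure is $\EE f$ for a polynomial $f$, and $\nabla\EE f=0$ if $\deg f<n_0$. Since $Qk_\alpha=-\pa_\om k_\alpha+i\ka^{-2}\pa_\alpha k_\alpha$, an integration by parts in $\alpha$ gives
\[
x\cdot Q\nabla\EE f=-\ka^{-2}\bigl((1-\om^2)\pa_\om-m\bigr)\EE f .
\]
By the addition theorem, on the unit sphere $\EE P_n$ equals $y_n(\om)y_n(x_3)e^{im\varphi}$ times a non-zero constant independent of $\om$. Hence the polynomial modes are spanned by the fields $U_n=Q\nabla\EE P_n$, $n\in Z$.

Let $E=x\cdot\nabla$. Legendre's equation gives $(-\Delta+E^2+E)\EE P_n=n(n+1)\EE P_n$. So the components of $U_n$ are eigenfunctions, with eigenvalue $n(n+1)-2$, of
\[
-\Delta+E^2+3E=-\dv(1-x\otimes x)\nabla .
\]
This operator is symmetric on polynomials in $L^2(\BB_1)$. Thus the $U_n$ are orthogonal, and $u=\sum_{n\in Z}c_nU_n$ with $|c_n|\le\|u\|/\|U_n\|$.

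It remains to bound $\|U_n\|$ from below for large $n$. Choose $j\in\{1,2\}$ with $n-m-j$ even. By \eqref{axis},
\[
|\pa_3^j\pa_\zeta^m\EE P_n(0)|=c\,|P_n^{(m+j)}(0)|\ge c'n^{-1/2}.
\]
A fixed derivative at $0$ of a polynomial of degree at most $n$ is bounded by a power of $n$ times its norm in $L^2(\BB_1)$. Hence $\|U_n\|\ge n^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-analytic}]
We mollify the identity of Lemma~\ref{lem-ball} in $x_3$ and apply \eqref{axis}. This shows that near $0$ the distribution $f_R^{(m)}(\om x_3)$ equals $(2/\ka)^m\pa_\zeta^mp(0,0,x_3)$, up to an additive constant if $m=0$. So $f_1$ and $f_\eta$ are analytic near $0$, and they differ there by a polynomial of degree less than $n_0$. We add this polynomial to $f_\eta$. Then one function $f$ has two Legendre expansions, both with indices in $Z'=Z\cup\{0,\dots,n_0-1\}$.

By Lemma~\ref{lem-zeros}(i), the set $Z'$ is finite or its gaps tend to infinity. By Theorem~\ref{thm-two-radii}, $f$ is a polynomial. Its degree $n$ lies in $Z$, since $u\neq0$. The monic multiple of $P_n(s/R)$ is
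\begin{equation}\label{monic}
M_n^R(s)=s^n-R^2\,\frac{n(n-1)}{2(2n-1)}\,s^{n-2}+\cdots .
\end{equation}
If $n\ge n_0+2$, comparing the coefficients of $s^{n-2}$ shows that the index $n-2$ occurs in at least one of the two expansions. Then $n-2$ and $n$ both lie in $Z$, which is impossible by Lemma~\ref{lem-zeros}(ii). Hence $n\le n_0+1$.

If $m=0$, then $\lambda_1$ and $\lambda_2$ are non-zero multiples of $1-\om^2$ and $\om(1-\om^2)$, so there is no mode. If $m\ge1$, then $\lambda_m$ and $\lambda_{m+1}$ are non-zero multiples of $1+\om$ and $(1+\om)(1-(m+1)\om)$. Hence $n=m+1$, $\om=1/(m+1)$, and $p$ is a multiple of $x_3\zeta^m$. This is the mode \eqref{toroidal}.
\end{proof}

\section{Frequencies with an escape field}\label{sec-escape}

Let $0<\om<1$ and $a=2\arcsin\om\in(0,\pi)$. In the plane $x_2=0$ we use the orthonormal coordinates
\[
\ell=\ka x_1+\om x_3,\qquad\mu=\om x_1-\ka x_3,
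\]
and we let $\theta=\arg(\ell+i\mu)$. The rays in this plane are the lines $\ell=\text{const}$ and their images under the mirror $x_1\mapsto-x_1$. The mirror sends $\theta$ to $a-\theta$ modulo $\pi$.

Put $b=\arccos\eta$ and $g(t)=\arccos(\eta\cos t)$. Then $g$ maps $[0,\pi]$ onto $[b,\pi-b]$, and we denote the inverse by $h$. We have $g(\pi-t)=\pi-g(t)$ and $g'(0)=g'(\pi)=0$, and $0<g'\le\eta$ on $(0,\pi)$. A chord $\ell=\text{const}$ which starts on the outer circle at the angle $\theta$ ends on the outer circle at $-\theta$ if $|\theta|<b$. It ends on the inner circle at $h(\theta)$ if $b<\theta<\pi-b$.

We apply the mirror after each chord, identify antipodal points, and record minus the angle of each arrival at the outer circle. This gives the following form of the ray map of \cite{RGV}:
\[
T_a(y)=\begin{cases}
y+a,& s_2<y<s_1,\\
g(h(y+a)-a+\pi),& s_1<y<s_3,\\
g(h(y+a)-a),& s_3<y<s_2+\pi,
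\end{cases}
\]
extended by $T_a(y+\pi)=T_a(y)+\pi$, where
\[
s_1=b-a,\qquad s_2=-b-a,\qquad s_3=g(a)-a .
\]
The points $s_i+\pi\Z$ are called \emph{singular}, and all others \emph{regular}. An orbit stops when it reaches a singular point. With $q=g(\pi-a)$, the left and right limits of $T_a$ are
\begin{equation}\label{limits}
(b,\,q)\ \text{at }s_1,\qquad(\pi-b,\,b)\ \text{at }s_3,\qquad(q,\,\pi-b)\ \text{at }s_2+\pi .
\end{equation}
On $\T=\R/\pi\Z$, the map $T_a$ is injective and omits exactly $b$, $-b$ and $q$. These three points represent the rays issued from the critical latitudes of the inner sphere. We say that $y$ is \emph{attracted} if its orbit never stops and converges to a periodic orbit with multiplier less than $1$. This is an open condition on $(a,y)$. The following properties are read off from the formulas.

\begin{itemize}
\item[(T1)] The functions $s_i(a)$ are strictly decreasing. Their graphs and the translates of these cut $(0,\pi)\times\R$ into \emph{cells}. On each cell $\pa_yT>0$ and $\pa_aT>0$, because $h'\ge1/\eta$. If $(a,y)$ and $(a',y')$ lie in one cell, with $a\le a'$ and $y\le y'$, then so does the rectangle they span, and $T_a(y)\le T_{a'}(y')$.
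\item[(T2)] The involution $\iota(y)=-y-a$ of $\T$ satisfies $T\iota T=\iota$ at regular points. It maps $s_1,s_2,s_3$ to $-b,b,q$.
\item[(T3)] $-T_a(-y)\equiv T_{\pi-a}(y)$ modulo $\pi$. This symmetry exchanges $b$ with $-b$ and $s_1$ with $s_2$, and preserves $s_3$ and $q$.
\item[(T4)] The point $q$ is regular, and $r(a):=T_a(q)=\pi+a-g(a)$ is strictly increasing. Indeed, $\cos(a-g(a))=\eta\cos^2a+\sin a\,(1-\eta^2\cos^2a)^{1/2}>\eta$, so $|a-g(a)|<b$.
\item[(T5)] For almost every $a$, all periodic orbits are hyperbolic. This is Sard's theorem for the projection to $a$ of the sets $\{T_a^n(y)=y+j\pi\}$, which are smooth curves by (T1).
\end{itemize}

\begin{thm}\label{thm-escape}
Suppose that $b$, $-b$ and $q$ are attracted and that all periodic orbits of $T_a$ are hyperbolic. Then $\om\in\OO$. These hypotheses hold for a dense set of $a\in(0,\pi)$.
\end{thm}

We begin with the density. Closing orbits by a monotone parameter is a classical device (cf.\ \cite{Peixoto}, and \cite[\S2]{DWZ} for internal waves). The additional point here is to make sure that the closed orbit is hyperbolic.

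\begin{lem}\label{lem-sweep}
Let $y_0(a)$ be continuous and non-decreasing on an open interval, and suppose it lies on the orbit of $b$, $-b$ or $q$. Then for some $a$ the point $y_0(a)$ is attracted or its orbit reaches a singular point.
\end{lem}

\begin{proof}
Suppose that $y_k(a)=T_a^ky_0(a)$ is regular for all $k$ and $a$. Take $a_-<a_0<a_+$ in the interval, with $a_0$ as in (T5), and let $I_k=[y_k(a_-),y_k(a_+)]$. By (T1), $[a_-,a_+]\times I_k$ lies in one cell. There is $\delta>0$, independent of $k$, such that
\[
T_{a_0}I_k\subset[y_{k+1}(a_-)+\delta,\ y_{k+1}(a_+)-\delta].
\]
On the last two branches this holds because $h(y+a)-a$ increases in $a$ at a rate at least $\eta^{-1}-1$, and $g$ is strictly increasing on $[0,\pi]$.

By compactness there are $k<l$ and $j$ such that the endpoints of $I_l-j\pi$ are within $\delta$ of those of $I_k$. Then $T_{a_0}^{l-k}-j\pi$ is a continuous increasing map of $I_k$ into itself. So the orbit of $y_k(a_0)$ converges to a periodic orbit. The point $y_k(a_0)$ is not itself periodic, because $T$ is injective and omits $\pm b$ and $q$. The hyperbolic limit is therefore attracting.
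\end{proof}

\begin{lem}\label{lem-connection}
If the orbit of $b$ reaches $s_3$ at $a=a_*$, then $b$ is attracted for some $a$ arbitrarily close to $a_*$. The same holds for $-b$.
\end{lem}

\begin{proof}
Let $T_a^k(b)=s_3(a)+j\pi$ at $a=a_*$. For small $t>0$ the return map near $s_3$ is
\[
\Psi(a,t)=T_a^{k+1}(s_3+t)-s_3-j\pi=T_a^k\bigl(g(h(g(a)+t)-a)\bigr)-s_3-j\pi .
\]
The right side is smooth near $(a_*,0)$. We have $\Psi(a_*,0)=0$, $\pa_t\Psi(a,0)=0$ and $\pa_a\Psi(a_*,0)\ge-s_3'(a_*)>0$. Hence, for a small $t_0$ and $a$ slightly larger than $a_*$, the map $\Psi(a,\cdot)$ is a contraction of $[0,t_0]$ into $(0,t_0]$. The orbit of $b$ passes through $s_3+\Psi(a,0)$, so $b$ is attracted. For $-b$ we use (T3).
\end{proof}

\begin{lem}\label{lem-dense}
Every open interval $\Lambda\subset(0,\pi)$ contains a value of $a$ for which $b$, $-b$ and $q$ are all attracted.
\end{lem}

\begin{proof}
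We first show that one of $\pm b$ is attracted for some $a\in\Lambda$. Suppose not. By Lemma~\ref{lem-connection} and (T2), for $a\in\Lambda$,
\begin{equation}\label{star}
\text{$\pm b$ do not reach $s_3$, and $q$ does not reach $s_1$ or $s_2$.}
\end{equation}
By Lemma~\ref{lem-sweep}, there is a least $n$ such that $T_a^n(b)$ is singular for some $a=a_1\in\Lambda$. Using \eqref{star} and (T3), we may suppose that this happens to the orbit of a point $b'\in\{b,-b\}$, at a translate of $s_1$.

For $a$ slightly larger than $a_1$, the point $T_a^n(b')$ lies just to the right of that singular point. By \eqref{limits} and (T4), a translate $v_0(a)$ of $T_a^{n+2}(b')$ is continuous and increasing on an interval $(a_1,a_1+\delta]\subset\Lambda$, with
\[
v_0(a)>r(a),\qquad v_0(a_1+0)=r(a_1).
\]
Choose $\varepsilon<\delta$ with $v_0(a_1+\varepsilon)<r(a_1+\delta)$. Put $v_j(a)=T_a^jv_0(a)$ and $r_j(a)=T_a^jr(a)$.

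By Lemma~\ref{lem-sweep} there is a least $k$ such that $v_k(a_2)=s(a_2)$ for some $a_2\in(a_1,a_1+\varepsilon)$ and some singular curve $s$. By \eqref{star}, $s$ is a translate of $s_1$ or $s_2$. For $j<k$, the graph of $v_j$ over $(a_1,a_2]$ lies in a cell $C_j$. Choose $a'\in(a_1,a_2)$ with $v_0(a')<r(a_2)$. By (T1) and induction, $v_j(a')<r_j(a_2)<v_j(a_2)$ for $j\le k$, and at $a=a_2$ we have
\[
(a,r_j(a))\in C_j\quad(j<k),\qquad r_k(a)<s(a).
\]
Let $[a_2,a_3)\subset[a_2,a_1+\delta)$ be the largest interval on which these conditions persist. On it,
\begin{equation}\label{behind}
r_j(a)<v_j(a_2),\qquad j\le k,
\end{equation}
since otherwise (T1) would give $r_k(a)\ge v_k(a_2)=s(a_2)\ge s(a)$.

The case $j=0$ of \eqref{behind} shows that $a_3<a_1+\delta$. So at $a_3$ either $r_k$ meets $s$, or a first $r_j$ with $j<k$ meets the right boundary of $C_j$. By \eqref{star} the latter occurs, and that boundary is a translate of $s_3$. By \eqref{limits}, as $a\uparrow a_3$, the point $r_{j+1}(a)$ then tends to the supremum of $T$ over $C_j$, which is a translate of the constant $\pi-b$. This supremum is larger than $v_{j+1}(a_2)$, in contradiction with \eqref{behind}.

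Shrinking $\Lambda$ and using (T3), we may now suppose that $b$ is attracted for all $a\in\Lambda$. We apply Lemma~\ref{lem-sweep} to $r(a)$. Either $q$ is attracted for some $a$, or there is a least time at which its orbit is singular for some $a$. The singular point is not $s_2$, since then $b$ would reach $s_3$ by (T2). At $s_1$ and at $s_3$, one of the limits \eqref{limits} is $b$. A small change of $a$ in the appropriate direction thus brings the orbit close to $b$, and makes $q$ attracted.

We shrink $\Lambda$ again so that $b$ and $q$ are attracted throughout. Every singular point has $b$ or $q$ as one of its limits, so the same argument applies to $-b$.
\end{proof}

Lemma~\ref{lem-dense}, the openness of attraction and (T5) give the second assertion of Theorem~\ref{thm-escape}. From now on we fix $a$ satisfying the hypotheses of that theorem, and denote by $\mathcal A\subset\T$ the open set of attracted points.

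\begin{lem}\label{lem-cover}
$\T=\mathcal A\cup\iota\mathcal A$.
\end{lem}

\begin{proof}
If $T^ny$ is singular, then $\iota y=T^n(\iota T^ny)$ lies on the orbit of $b$, $-b$ or $q$, so $\iota y\in\mathcal A$. Suppose next that the orbit of $y\notin\mathcal A$ never stops. By \eqref{limits} it stays away from the singular points. Its limit set therefore contains a compact minimal set $K$ of regular points, with $TK=K$.

Suppose $K$ is infinite. Let $y_0$ be the left endpoint of a gap of $K$ which contains a singular point. By injectivity, $T^ny_0$ is the left endpoint of a gap $G_n$. These gaps are distinct, so $|G_n|\to0$, and there is a last $n$ for which $G_n$ contains a singular point. Let $v$ be the left limit of $T$ at the first singular point in $G_n$. Then $v\in\{\pm b,q\}$ is not in $K=TK$, so $v\in G_{n+1}$. Since $TG_j\subset G_{j+1}$ for $j>n$, the orbit of $v$ accumulates only on $K$. This is impossible, as $v$ is attracted.

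Hence $K$ is a periodic orbit, and it is repelling because $y\notin\mathcal A$. By injectivity, $K$ has arbitrarily small neighborhoods which contain their own preimages. So $y\in K$, and $\iota y$ is an attracting periodic point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-escape}]
We construct $X$ first on the outer circle, then on the inner circle, and then in the annulus.

\emph{The outer circle.} As in \cite{CdV,DWZ}, we sum along orbits. Define $(T_*\beta)(Ty)=T'(y)\beta(y)$, and $T_*\beta=0$ off the range of $T$. If $\beta\ge0$ is continuous with compact support in $\mathcal A$, then $\sum_{n\ge0}T_*^n\beta$ converges uniformly. Adding countably many such sums with small positive weights, we obtain continuous functions $U,\beta\ge0$, both positive exactly on $\mathcal A$, with $U(Ty)-T'(y)U(y)=\beta(Ty)$. Let $V=U-U\circ\iota$. By (T2) and Lemma~\ref{lem-cover}, at every regular point
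\[
V(Ty)-T'(y)V(y)=\beta(Ty)+T'(y)\beta(\iota y)>0 .
\]
Also $V(\pm b)=U(\pm b)>0$, since $\iota(\pm b)$ is singular.

Put $V_1(\theta)=V(-\theta)$, so that $V_1$ is $\pi$-periodic and $V_1(a-\theta)=-V_1(\theta)$. The inequalities above become
\begin{gather}
V_1(\pm b)>0,\qquad V_1(\theta)+V_1(-\theta)>0\quad(|\theta|\le b),\label{V1}\\
g'(t)V_1(g(t'))+g'(t')V_1(g(t))>0\quad(t,t'\in[0,\pi],\ t+t'\equiv a\bmod\pi).\label{V2}
\end{gather}
The endpoint cases follow from $V_1(\pm b)>0$. These are strict inequalities on compact sets, so we may replace $V_1$ by a smooth function with the same symmetries.

\emph{The inner circle.} The function $z(t)=V_1(g(t))/g'(t)$, $0<t<\pi$, extends continuously to a map $\T\to(-\infty,+\infty]$ with $z(0)=+\infty$. By \eqref{V2}, $z(t)+z(a-t)>0$. A partition of unity gives a smooth function $V_2$ on $\T$ with $-z(a-t)<V_2(t)<z(t)$, equal to a large constant $c_0>0$ near $0$ and to $-c_0$ near $a$. Replacing it by $(V_2(t)-V_2(a-t))/2$, we may also suppose $V_2(a-t)=-V_2(t)$.

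\emph{The annulus.} We look for a smooth function $F$ on the closed annulus such that $\pa_\mu F>0$, $F=\mu V_1$ on the outer circle, and $F=\mu V_2$ on the inner circle. These conditions are preserved by partitions of unity in $\ell$, so it suffices to find $F$ locally in $\ell$.

For $|\ell|\ne\eta$ we take $F$ affine on each chord. For $|\ell|>\eta$ the slope is $(V_1(\theta)+V_1(-\theta))/2>0$. Here $F$ is smooth up to $\ell=\pm1$, because smooth even functions of $\theta$ are smooth functions of $\cos\theta$. For $|\ell|<\eta$, the increment of $F$ along the chord with inner endpoint $t\in(0,\pi)$ is $\eta\sin t\,(z(t)-V_2(t))>0$. The chords in $\mu<0$ are handled by central symmetry.

For $|\ell|$ near $\eta$, let $F_\pm(\ell)$ be the prescribed values at $\mu=\pm\mu_1$, where $\mu_1=(1-\ell^2)^{1/2}$. By \eqref{V1}, $F_+>0>F_-$. Choose an odd function $F_0$ with $F_0'>0$, $F_0(\mu)=c_0\mu$ near $0$, and $\sup|F_0|<\min|F_\pm|$. Choose a non-decreasing function $\psi$ which is $0$ for $\mu\le\frac13\sin b$ and $1$ for $\mu\ge\frac12\sin b$. Then
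\[
F=F_0(\mu)+\bigl(F_+-F_0(\mu_1)\bigr)\psi(\mu)+\bigl(F_-+F_0(\mu_1)\bigr)\psi(-\mu)
\]
has the required properties.

Let $*$ denote composition with the mirror. We define a planar field $X$ by $X\ell=F$ and $X\ell^*=F^*$. It is mirror symmetric. The boundary fields $-V_j\pa_\theta$ are mirror symmetric too, and they send $\ell$ to $\mu V_j$. So $X$ coincides with them on the circles and is tangent to the boundary. Rotating $X$ about the axis gives a smooth field on $\overline\Omega$, by Whitney's theorem on even functions. By symmetry it is enough to check \eqref{escape} for $x_2=0$ and $\xi=\nabla\ell$. There $G\xi=\ka^{-1}\nabla\mu$, so the left side of \eqref{escape} equals $\ka^{-1}\pa_\mu F>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-L2}]
The open set $\OO=-\OO$ is dense by Theorem~\ref{thm-escape}. If a mode has its frequency in $\OO$, each of its azimuthal components is analytic by Theorem~\ref{thm-regularity}, and hence toroidal by Theorem~\ref{thm-analytic}. The frequency determines the toroidal mode up to a factor. The absence of singular continuous spectrum is part of Theorem~\ref{thm-regularity}.
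\end{proof}

\appendix
\section{The eigenvalue equation of the ball}\label{app-zeros}

\begin{lem}\label{lem-zeros}
Let $m\ge0$ and $0<|\om|<1$, and let $Z$ be given by \eqref{Z}.
\begin{enumerate}
\item[(i)] For each $j\ge1$ there are only finitely many $n$ with $n,n+j\in Z$.
\item[(ii)] There is no $n$ with $n,n+2\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
With $\alpha_n=((n^2-m^2)/(4n^2-1))^{1/2}$, we have the standard relations
\[
sy_n=\alpha_{n+1}y_{n+1}+\alpha_ny_{n-1},\qquad
(1-s^2)y_n'=-n\alpha_{n+1}y_{n+1}+(n+1)\alpha_ny_{n-1}.
\]
We apply $(1-s^2)\pa_s-m$ to both, use Legendre's equation, and set $s=\om$. This gives
\begin{align*}
\om\lambda_n+\ka^2y_n&=\alpha_{n+1}\lambda_{n+1}+\alpha_n\lambda_{n-1},\\
m\lambda_n+n(n+1)\ka^2y_n&=n\alpha_{n+1}\lambda_{n+1}-(n+1)\alpha_n\lambda_{n-1}.
\end{align*}
Eliminating $y_n$, we find that $d_n=\lambda_n/\sqrt{n(n+1)}$ satisfies
\begin{equation}\label{jacobi}
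\om d_n=\beta_{n+1}d_{n+1}+\frac m{n(n+1)}\,d_n+\beta_nd_{n-1},\qquad\beta_n=\alpha_n\sqrt{1-n^{-2}},
\end{equation}
for $n\ge n_0$, where $\beta_{n_0}=0$. Since $d_{n_0}\ne0$, two consecutive $d_n$ never vanish. This proves (i) for $j=1$.

Let $j\ge2$ and $n,n+j\in Z$. Then $\om$ is an eigenvalue of the block of the Jacobi matrix \eqref{jacobi} with indices $n+1,\dots,n+j-1$. This block equals
\[
\Bigl(1-\frac{4m^2+3}{8n^2}\Bigr)J+\frac m{n^2}+O(n^{-3}),
\]
where $J$ has zero diagonal and entries $1/2$ next to the diagonal. The eigenvalues of $J$ are $\cos(\pi l/j)$, $0<l<j$. If this happens for infinitely many $n$, then $\om=\cos(\pi l/j)$ for some $l$, and also $\om=8m/(4m^2+3)$. So $2\om$ is a rational algebraic integer, and $2\om=\pm1$. But $16m=\pm(4m^2+3)$ is impossible by parity. This proves (i).

Suppose $n,n+2\in Z$. By \eqref{jacobi}, $\om=m/((n+1)(n+2))$, so $m\ge1$ and $\om>0$. Let $\nu=n(n+1)$ and $y(t)=y_n(\tanh t)$. Then $y''=(m^2-\nu\cosh^{-2}t)y$, and $\lambda_n=0$ says that $w=y/y'$ equals $1/m$ at $t_1=\operatorname{artanh}\om$. As long as $0\le w\le1/m$,
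\[
0<w'=1-w^2(m^2-\nu\cosh^{-2}t)\le\nu/m^2 .
\]
Hence $0<w\le1/m$ on $(t_1-m/\nu,t_1]$. By parity $y(0)y'(0)=0$, so $t_1\ge m/\nu$. Since $\tanh t\ge t(1+t^2)^{-1/2}$ for $t\ge0$, we obtain
\[
\om\ge\frac m{\sqrt{\nu^2+m^2}}>\frac m{(n+1)(n+2)},
\]
a contradiction.
\end{proof}

\section{Lacunary Legendre series on two intervals}\label{app-legendre}

\begin{thm}\label{thm-two-radii}
Let $0<\eta<1$, and let $Z$ be a set of non-negative integers which is finite or whose gaps tend to infinity. Suppose that two series $\sum_{n\in Z}c_nP_n(s)$ and $\sum_{n\in Z}c_n'P_n(s/\eta)$, with polynomially bounded coefficients, coincide as distributions near $s=0$ with an analytic function $f$. Then $f$ is a polynomial.
\end{thm}

We use Fabry's gap theorem: if the exponents of a power series have density zero, its circle of convergence is a natural boundary \cite{Remmert}. The next lemma transfers this to Legendre series, in the spirit of Nehari \cite{Nehari}. Recall that $|P_n(s)|^{1/n}\to|\zeta|$ for $s=(\zeta+\zeta^{-1})/2$ with $|\zeta|>1$. So if $\varrho^{-1}=\limsup|c_n|^{1/n}<1$, the series converges inside the ellipse $|\zeta|=\varrho$, whose foci are $\pm1$.

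\begin{lem}\label{lem-fabry}
Let $f=\sum_{n\in Z}c_nP_n$ be as in Theorem~\ref{thm-two-radii}. Then $\varrho>1$. If $\varrho<\infty$, then $f$ cannot be continued across any point of the ellipse $|\zeta|=\varrho$.
\end{lem}

\begin{proof}
The distribution $U(t,s)=\sum c_nP_n(s)\cos((n+\frac12)t)$ solves
\[
\pa_t^2U=\pa_s(1-s^2)\pa_sU-\tfrac14U,\qquad U|_{t=0}=f,\qquad\pa_tU|_{t=0}=0 .
\]
By the theorems of Cauchy--Kovalevskaya and Holmgren, $U$ is analytic near $(0,0)$. So $U(t,0)$ and $\pa_sU(t,0)$ are analytic near $t=0$. The same is true of their positive frequency parts, which near $t=0$ are then boundary values from both half planes. By Fabry's theorem, $c_nP_n(0)$ and $c_nP_n'(0)$ decay exponentially. Since $|P_n(0)|+|P_n'(0)|\ge cn^{-1/2}$, we get $\varrho>1$.

Suppose $f$ continues across a point $s_0$ of the ellipse. The Cauchy--Kovalevskaya theorem continues $U$ to $|t|<\delta$, $|s-s_0|<\delta$, for some $\delta>0$. Take $s$ inside the ellipse and so close to $s_0$ that $d=\log(\varrho/|\zeta|)<\delta$. The series $\sum c_nP_n(s)e^{i(n+1/2)t}$ has the half plane of convergence $\operatorname{Im}t>-d$. The corresponding series with $-t$ is holomorphic for $\operatorname{Im}t<d$. Their sum is $2U$, so the first series continues across $t=-id$. This contradicts Fabry's theorem.
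\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two-radii}]
By Lemma~\ref{lem-fabry}, each series converges in the interior of an ellipse, or in $\C$, and cannot be continued further. If the two domains were different, one would contain a boundary point of the other. So they coincide. An ellipse cannot have both $\pm1$ and $\pm\eta$ as its foci, and hence $f$ is entire. We suppose that it is not a polynomial.

We first show that $f$ has order at most two and finite type. For $R\in\{1,\eta\}$ write $f=\sum_{n\in Z}a_n^RM_n^R$, with the monic polynomials \eqref{monic}. Define $w=w_R(s)$ by $s=w+R^2/(4w)$ and $|w|\ge R/2$. The Fourier expansion of the Legendre polynomials reads
\[
M_n^R(s)=w^n\sum_{j=0}^n\frac{\epsilon_j\epsilon_{n-j}}{\epsilon_n}\Bigl(\frac R{2w}\Bigr)^{2j},\qquad\epsilon_j=4^{-j}\binom{2j}j .
\]
Here $\epsilon_j\epsilon_{n-j}\le\epsilon_n$, because $\epsilon_{j+1}/\epsilon_j$ increases. Let $N_R(\rho)^2=\sum|a_n^R|^2\rho^{2n}$. On the ellipse $w=\rho e^{i\phi}$ with $\rho\ge1$, we get
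\begin{equation}\label{ellipse}
\Bigl\|f-\sum a_n^Rw^n\Bigr\|_{L^2(d\phi/2\pi)}\le\frac{N_R(\rho)}{4\rho^2-1}.
\end{equation}
This estimate holds for every entire function.

The trigonometric polynomials $q_\pm=(\pm\cos2\phi-\frac14)(1\pm\cos2\phi)$ have degree $4$ and mean $\frac14$. They are at most $\frac32$, and they are non-positive outside $\Sigma_\pm=\{\pm\cos2\phi>\frac14\}$. Only finitely many pairs in $Z$ are at distance at most $4$, and $N_R$ grows faster than any power of $\rho$. So \eqref{ellipse} gives
\[
\int q_\pm|f|^2\frac{d\phi}{2\pi}=\bigl(\tfrac14+o(1)\bigr)N_R(\rho)^2,\qquad
\int|f|^2\frac{d\phi}{2\pi}=(1+o(1))N_R(\rho)^2 .
\]
Therefore $\int|f|^2d\phi\le7\int_{\Sigma_\pm}|f|^2d\phi$ for $\rho\ge\rho_0$, if $\rho_0$ is large.

Let $\mathcal I_R(\rho)$ be the area integral of $|f|^2$ over $\{s\mid|w_R(s)|<\rho\}$. We have $ds/dw\to1$ and $\mathcal I_R(\rho)\to\infty$. So for large $\rho$, and for either sign, at least one ninth of $\mathcal I_R(\rho)$ comes from the part where $|w_R|\ge\rho_0$ and $\arg w_R\in\Sigma_\pm$. With $\gamma=(1-\eta^2)/4$,
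\[
w_\eta=w_1+\gamma/w_1+O(|w_1|^{-3}).
\]
If $\rho_0$ is large enough, it follows that in these parts
\[
|w_1|\le|w_\eta|-\frac\gamma{5|w_\eta|}\ \text{ if }\arg w_\eta\in\Sigma_+,\qquad
|w_\eta|\le|w_1|-\frac\gamma{5|w_1|}\ \text{ if }\arg w_1\in\Sigma_- .
\]
Thus $\mathcal I=\mathcal I_1+\mathcal I_\eta$ satisfies $\mathcal I(\rho)\le9\,\mathcal I(\rho-\gamma/(5\rho))$ for large $\rho$. By iteration $\mathcal I(\rho)\le e^{C\rho^2}$, and by \eqref{ellipse} $N_1(\rho)\le e^{C'\rho^2}$. Taking $\rho^2=n$, we find $K>0$ such that
\begin{equation}\label{type}
|a_n^1|\,(n/K)^{n/2}\to0\qquad(n\to\infty).
\end{equation}

We now compare the two expansions. Write $M_n^1=\sum_l\gamma_{n,l}M_l^\eta$, where $n-l$ is even and non-negative. Then $a_l^\eta=\sum_n\gamma_{n,l}a_n^1$. By \eqref{monic}, $|\gamma_{n,n-2}|\ge cn$ for $n\ge2$. For large $\rho$ we have $|M_n^1|\le2(\rho+\rho^{-1})^n$ on $|w_\eta|=\rho$. Applying \eqref{ellipse} to $M_n^1$ gives $|\gamma_{n,l}|\le4\rho^{n-l}e^{n/\rho^2}$. With $\rho^2=n/(2K)$, we get for large $n$
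\[
|\gamma_{n,n-2i}|\le4e^{2K}\bigl(n/(2K)\bigr)^i .
\]

Let $n_1$ be large, and let $\nu$ maximize the expression in \eqref{type} over $n\ge n_1$. Then $a_\nu^1\ne0$, so $\nu\in Z$, and $\nu-2\notin Z$. For $n=\nu-2+2i$ with $i\ge1$, we have $|a_n^1|\le|a_\nu^1|(K/n)^{i-1}$. Let $D$ be the distance from $\nu$ to the next element of $Z$. Since $a_{\nu-2}^\eta=a_{\nu-2}^1=0$,
\[
c\nu|a_\nu^1|\le\sum_{n>\nu}|\gamma_{n,\nu-2}\,a_n^1|\le\frac{4e^{2K}}K\,|a_\nu^1|\sum_{i>D/2}(\nu+2i)2^{-i}.
\]
As $n_1\to\infty$ we have $D\to\infty$, and the last sum is $o(\nu)$. This is a contradiction.
\end{proof}

\end{document}
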